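\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Sc}{\mathcal{S}}

\title{Invariant games and arbitrary complementary Beatty sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A_n=\lfloor n\alpha+\gamma\rfloor$ and $B_n=\lfloor n\beta+\delta\rfloor$, with $\alpha\le\beta$, be complementary sequences. We determine in every case whether the origin and the pairs $(A_n,B_n)$, $(B_n,A_n)$ are the $P$-positions of an invariant game. Cassaigne, Duch\^ene and Rigo solved this problem for irrational moduli and $B_1\ge3$. We remove both restrictions, and our criterion is an explicit arithmetic condition on the parameters. For $B_1=1$ a game always exists. For $B_1=2$ a new obstruction appears, for $2<\beta<5/2$ and $\delta$ in an explicit interval, and exactly two pairs of sequences in this range escape it.
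\end{abstract}

\maketitle

\section{Introduction}

This paper deals with an inverse problem of combinatorial game theory. Suppose that every positive integer occurs exactly once in the two sequences $A_n=\lfloor n\alpha+\gamma\rfloor$ and $B_n=\lfloor n\beta+\delta\rfloor$, $n\ge1$, and put $A_0=B_0=0$. When is
$$\PP:=\{(A_n,B_n)\mid n\ge0\}\cup\{(B_n,A_n)\mid n\ge0\}$$
the set of $P$-positions of an invariant game? We answer this question for all values of the four parameters.

\subsection{Invariant games}
An \emph{invariant game} on two heaps, in the sense of Duch\^ene and Rigo \cite{DR}, is given by a set of moves $\mathcal{M}\subseteq\N^2\setminus\{(0,0)\}$, where $\N=\{0,1,2,\ldots\}$. Two players take turns subtracting an element of $\mathcal{M}$ from the current position, which must stay in $\N^2$. A player who cannot move loses. The \emph{$P$-positions} are those from which the player about to move loses under optimal play.

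The standard example is Wythoff's game \cite{W}. Its $P$-positions form the set $\PP$ obtained when $\alpha$ is the golden ratio, $\beta=\alpha^2$ and $\gamma=\delta=0$. It was conjectured in \cite{DR} that an invariant game exists for every \emph{homogeneous} pair, that is, whenever $\gamma=\delta=0$.

\subsection{Earlier results}
Larsson, Hegarty and Fraenkel \cite{LHF} proved this conjecture. More generally, they constructed a game whenever $A_1=1$ and
$$B_m+B_n\le B_{m+n}<B_m+B_n+B_1\quad\text{for all }m,n\ge0.$$
They asked whether this condition, called \emph{$B_1$-superadditivity}, is also necessary for non-homogeneous Beatty sequences. Their theorem covers some pairs with rational moduli, such as $(\lfloor 3n/2\rfloor,3n-1)$, and games of this kind are studied further in \cite{Lar}.

The work closest to ours is that of Cassaigne, Duch\^ene and Rigo \cite{CDR}. For irrational $\alpha<\beta$ with $A_1=1$ and $B_1\ge3$, they characterized the existence of a game through the factors of a direct product of two Sturmian words. They deduced that $B_1$-superadditivity is not necessary, and they left the case $B_1=2$ open.

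Later, Duch\^ene, Parreau and Rigo \cite{DPR} showed that the existence of an invariant game is decidable for any given set definable in a Pisot numeration system. This applies to each individual pair with rational moduli, but it does not describe the parameters for which the answer is positive. To our knowledge, no such description was available for $B_1\le2$ or for rational moduli.

\subsection{The case of arbitrary Beatty pairs}
Let $0<\alpha\le\beta$ and $\gamma,\delta$ be real numbers. We call $(A_n,B_n)_{n\ge0}$ a \emph{Beatty pair} if the terms with $n\ge1$ are positive and list every positive integer exactly once. Comparing densities gives
\begin{equation}\label{eq:dens}
\frac1\alpha+\frac1\beta=1,\qquad 1<\alpha\le2\le\beta .
\end{equation}
If $\alpha=\beta=2$, we name the sequences so that $A_1=1$. Nothing else is assumed. The pair \emph{admits an invariant game} if $\PP$ is the set of $P$-positions of such a game.

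Our main result, Corollary~\ref{cor:main}, states that a Beatty pair admits an invariant game if and only if none of the three explicit conditions of Definition~\ref{def:obs} holds. In the range $B_1\le2$ it takes the following form: \emph{there is no invariant game if and only if
$$2<\beta<\frac52,\qquad \delta\ge1-\Bigl(\Bigl\lceil\frac1{\beta-2}\Bigr\rceil-1\Bigr)(\beta-2),$$
and $(\beta,\delta)$ is not one of the two points}
\begin{equation}\label{eq:spor}
\bigl(1+\sqrt2,\ \sqrt2-1\bigr),\qquad \Bigl(\frac{3+\sqrt3}2,\ \frac{\sqrt3-1}2\Bigr).
\end{equation}
This case differs in nature from the one treated in \cite{CDR}. There, the positions that rule out a game have a heap smaller than $B_1$. For $B_1=2$ both of their heaps exceed $B_1$, and they can be arbitrarily large when $\beta$ is close to $2$.

Our proof does not use the theorem of \cite{CDR}, but it borrows several ideas from that paper: playing with the largest possible set of moves, the obstructing positions for $B_1\ge3$ together with the palindrome condition, the use of the option $(B_1,1)$, and the appeal to Kronecker's theorem.

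In Section~\ref{sec:2} we compute in closed form the differences between two points $(A_n,B_n)$. Section~\ref{sec:3} contains the characterization: Theorem~\ref{thm:no} shows that each of the three conditions rules out a game, and Theorem~\ref{thm:yes} is the converse. In Section~\ref{sec:4} we turn the conditions into ranges for $\delta$. Section~\ref{sec:5} records a consequence for another question of \cite{LHF}.

\section{Differences of Beatty sequences}\label{sec:2}

Fix a Beatty pair. We write $\{t\}$ for the fractional part of $t$ and $\|t\|$ for the distance from $t$ to $\Z$. Vectors are compared coordinatewise. We set $p_n=(A_n,B_n)$, $\bar p_n=(B_n,A_n)$ and
$$\Sc=\{p_n-p_m\mid n\ge m\ge0\},\qquad \Sc_\ell=\{p_{m+\ell}-p_m\mid m\ge1\}\quad(\ell\ge1).$$
Thus every element of $\Sc$ is some $p_n$ or belongs to some $\Sc_\ell$. By complementarity, $A_j=j$ for $j<B_1$.

\subsection{Balance}
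An \emph{$A$-difference of length $\ell\ge0$} is a number $x=A_{m+\ell}-A_m$ with $m\ge1$. A \emph{$B$-difference} $y=B_{m+\ell}-B_m$ is defined in the same way, except that we also allow $m=0$ when $0\le\delta<1$, because then $B_0=\lfloor\delta\rfloor$. These numbers satisfy
\begin{equation}\label{eq:adm}
|x-\ell\alpha|<1,\qquad |y-\ell\beta|<1 .
\end{equation}
In particular $A_{n+1}-A_n\in\{1,2\}$ and $B_{n+1}-B_n\ge2$ for $n\ge1$. Since both sequences increase, we obtain the following rule, which we call \emph{balance} (compare \cite[Chap.~2]{Lot}):
\begin{quote}
an $A$-difference of length at most $\ell$ exceeds an $A$-difference of length $\ell$ by at most $1$, and the same holds for $B$-differences.
\end{quote}

\subsection{Comparison with the homogeneous sequence}
Let $\nu$ be the least $n\ge1$ such that $B_n>n\beta$, or equivalently such that $\{n\beta\}+\delta\ge1$. We put $\nu=\infty$ if there is no such $n$. This is the case when $\delta\le0$.

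\begin{lemma}\label{lem:nu}
\leavevmode
\begin{enumerate}
\item If $\nu=\infty$, then $B$ is \emph{superadditive}: $B_{m+n}\ge B_m+B_n$ for all $m,n\ge0$.
\item If $2\le\nu<\infty$, then $0<\delta<1$ and $\beta\notin\Z$. Moreover $B_n=\lfloor n\beta\rfloor$ for $n<\nu$, $B_\nu=\lfloor\nu\beta\rfloor+1$, and $A_n<n\alpha$ for all $n\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $m\ge1$ we have $B_{m+n}-B_m\ge\lfloor n\beta\rfloor\ge B_n$.

(2) All assertions but the last follow from $\{\beta\}+\delta<1\le\{\nu\beta\}+\delta$ and the minimality of $\nu$. Exactly $j=A_n-n$ positive terms of $B$ are smaller than $A_n$. Hence $A_n\ge B_j+1>j\beta=(A_n-n)\beta$, which gives $A_n<n\alpha$ by \eqref{eq:dens}.
\end{proof}

The next lemma is part of Fraenkel's description of complementary pairs \cite{Fra}. We include the short argument.

\begin{lemma}\label{lem:fra}
If $\beta$ is irrational, then $\gamma/\alpha+\delta/\beta=0$. If moreover $2\le B_1\le\beta$, then none of the numbers $n\alpha+\gamma$ and $n\beta+\delta$, $n\ge1$, is an integer.
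\end{lemma}

\begin{proof}
Put $\kappa=\gamma/\alpha+\delta/\beta$ and $\sigma_N=(N-\delta)/\beta$. Counting the terms of both sequences that are smaller than a large integer $N$ gives $\lceil N-\sigma_N-\kappa\rceil+\lceil\sigma_N\rceil=N+1$, that is, $\lceil\sigma_N\rceil-\lfloor\sigma_N+\kappa\rfloor=1$. The $\sigma_N$ are dense modulo $1$, so $\kappa=0$.

It follows that $n\beta+\delta=m+n$ is equivalent to $m\alpha+\gamma=m+n$. By complementarity, these equalities cannot hold with integers $m,n\ge1$. If $n\ge1$ and $n\beta+\delta$ is an integer, they hold with $m=B_n-n\ge1$, a contradiction. If $m\ge1$ and $m\alpha+\gamma$ is an integer, they hold with $n=A_m-m\ge0$. Then $n=0$ and $\delta=m\ge1$, contradicting $B_1\le\beta$.
\end{proof}

\subsection{Simultaneous differences}
An integer vector $(x,y)$ is \emph{$\ell$-admissible} if it satisfies \eqref{eq:adm}. Its \emph{sign} is then the sign of $(x-\ell\alpha)(y-\ell\beta)$. There are at most four such vectors, and we determine which of them belong to $\Sc_\ell$.

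Let $\beta$ be irrational and let $\Lambda=\{(r,s)\in\Z^2\mid r\alpha+s\beta\in\Z\}$. By \eqref{eq:dens}, a relation $r\alpha+s\beta=N$ amounts to $s\beta^2+(r-s-N)\beta+N=0$. Hence $\Lambda$ is trivial unless $\beta$ is quadratic. In that case $\Lambda$ is infinite cyclic, and its generators satisfy $rs\ne0$.

\begin{definition}\label{def:exc}
Let $\beta$ be a quadratic irrational, let $(r,s)$ generate $\Lambda$, and put $c=r\gamma+s\delta$. Let $\ell\ge1$ and let $(x,y)$ be $\ell$-admissible. Denote by $x^*\neq x$ the other integer at distance less than $1$ from $\ell\alpha$, define $y^*$ similarly, and put
$$\xi=r(x^*-\ell\alpha),\qquad \eta=s(y^*-\ell\beta).$$
The vector $(x,y)$ is \emph{$\ell$-exceptional} if one of the following holds:
\begin{itemize}
\item[(E1)] $c\in\Z$, $\xi\eta>0$ and $|\xi+\eta|=1$;
\item[(E2)] $\xi+\eta=0$ and $|\xi|\le\|c\|$.
\end{itemize}
If $\beta$ is not a quadratic irrational, no vector is exceptional.
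\end{definition}

\begin{proposition}\label{prop:S}
If $2\le B_1\le\beta$, then $\Sc_\ell$ consists exactly of the $\ell$-admissible vectors that are not $\ell$-exceptional.
\end{proposition}

\begin{proof}
The elements of $\Sc_\ell$ are $\ell$-admissible. Let $(x,y)$ be any $\ell$-admissible vector.

Suppose first that $\beta=a/b$ in lowest terms, so that $\alpha=a/(a-b)$. The map $m\mapsto B_{m+\ell}-B_m$, $m\ge1$, has period $b$ and mean value $\ell\beta$. By \eqref{eq:adm}, it therefore takes each of the values $\lfloor\ell\beta\rfloor$, $\lceil\ell\beta\rceil$, and in particular the value $y$. Likewise $m\mapsto A_{m+\ell}-A_m$ has period $a-b$ and takes the value $x$. The two periods are coprime, so $(x,y)\in\Sc_\ell$ by the Chinese remainder theorem.

Suppose now that $\beta$ is irrational, and define $x^*,y^*$ as above. We have $A_{m+\ell}-A_m=x$ if and only if $m\alpha+\gamma$ lies, modulo $1$, strictly between $0$ and $x^*-\ell\alpha$. Indeed, the endpoints are never attained, by Lemma~\ref{lem:fra}. The same holds for $B$. So $(x,y)\in\Sc_\ell$ if and only if the orbit $(m\alpha+\gamma,m\beta+\delta)_{m\ge1}$ meets, modulo $\Z^2$, the open rectangle $R$ with opposite corners $(0,0)$ and $(x^*-\ell\alpha,y^*-\ell\beta)$.

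By Kronecker's theorem \cite[Chap.~III]{Cas}, the closure of this orbit in $\mathbb{R}^2/\Z^2$ is
$$\{(X,Y)\mid r(X-\gamma)+s(Y-\delta)\in\Z\text{ for all }(r,s)\in\Lambda\}.$$
If $\beta$ is not quadratic, this is the whole torus and we are done. Otherwise $(x,y)\in\Sc_\ell$ if and only if $c+\Z$ meets the open interval $J=\{rX+sY\mid(X,Y)\in R\}$, where $(r,s)$ is the generator. Note that $\xi+\eta$ is an integer.

If $\xi\eta>0$, the endpoints of $J$ are $0$ and $\xi+\eta$, so $J$ avoids $c+\Z$ exactly in case (E1). If $\xi\eta<0$, the endpoints are $\xi$ and $\eta$. Then either $\xi+\eta\ne0$ and $J$ has length greater than $1$, or $J=(-|\xi|,|\xi|)$. So $J$ avoids $c+\Z$ exactly in case (E2).
\end{proof}

\begin{lemma}\label{lem:sign}
For a given Beatty pair, all exceptional vectors, whatever the value of $\ell$, satisfy the same one of the conditions \textup{(E1)}, \textup{(E2)} and have the same sign.
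\end{lemma}

\begin{proof}
Condition (E1) requires $c\in\Z$ and $\xi\eta>0$, whereas (E2) requires $c\notin\Z$ and $\xi\eta<0$. The sign of the vector is that of $rs\,\xi\eta$, and $r,s,c$ depend only on the pair.
\end{proof}

\section{A characterization of all the Beatty pairs admitting an invariant game}\label{sec:3}

\begin{definition}\label{def:obs}
A Beatty pair is \emph{obstructed} if one of the following conditions holds.
\begin{itemize}
\item[(O1)] We have $\nu=\infty$, and there is an integer $\ell$ with $1\le\ell\le B_1-2$ such that
$$B_j+B_{\ell+1-j}=B_1+B_\ell\quad(1\le j\le\ell),\qquad |B_1+B_\ell-\ell\beta|<1,$$
and $(\ell+1,B_1+B_\ell)$ is not $\ell$-exceptional.
\item[(O2)] Either $\nu\le B_1-2$, or $\nu=B_1-1$ and $(\nu,B_\nu-1)$ is not $\nu$-exceptional.
\item[(O3)] We have $B_1=2$, $\nu<\infty$ and $\nu(\beta-2)<1$, and $(\beta,\delta)$ is not one of the two points \eqref{eq:spor}.
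\end{itemize}
\end{definition}

\begin{remark}\label{rem:obs}
If $\nu=1$, then $B_1\ge\lfloor\beta\rfloor+1\ge3$ and (O2) holds. In particular, (O1) and (O2) both force $B_1\ge3$. They are arithmetic counterparts of the bad and suffix-bad prefixes of \cite{CDR}. The equalities in (O1) say that the gaps between $B_1,\ldots,B_\ell$ form a palindrome, and (O2) replaces the tests on all suffixes of all short prefixes by at most one test. Condition (O3) has no counterpart in \cite{CDR}.
\end{remark}

\begin{definition}
A position $z\in\N^2\setminus\PP$ is a \emph{trap} if $z-p\in\PP-\PP$ for every $p\in\PP$ with $p\le z$.
\end{definition}

The following observation is used in \cite{CDR} and in \cite[Section~4]{DPR}.

\begin{lemma}\label{lem:trap}
A pair admits an invariant game if and only if it has no trap. In that case one may take $\mathcal{M}=\N^2\setminus(\PP-\PP)$.
\end{lemma}

\begin{proof}
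A game has $\PP$ as its set of $P$-positions if and only if no move joins two elements of $\PP$ and every other position has a move into $\PP$. The first requirement means that $\mathcal{M}\subseteq\N^2\setminus(\PP-\PP)$. For such an $\mathcal{M}$ the second fails at every trap, and for the largest such $\mathcal{M}$ it fails nowhere else.
\end{proof}

We first explain the meaning of (O3). Suppose that $B_1=2$ and $\nu<\infty$. Then $\nu\ge2$, and Lemma~\ref{lem:nu} gives $2<\beta<3$. Let $k\ge1$ be the largest index with $B_k=2k$. Since the gaps of $B$ are $2$ or $3$,
\begin{equation}\label{eq:k}
p_j=(2j-1,2j)\quad(1\le j\le k),\qquad p_{k+1}=(2k+1,2k+3),\qquad A_{k+2}=2k+2 .
\end{equation}

\begin{lemma}\label{lem:O3}
Suppose that $B_1=2$ and $\nu<\infty$. Then \textup{(O3)} holds if and only if at least one of the following does:
\begin{itemize}
\item[(a)] $(2k+2,2k+2)\in\Sc_{k+1}$;
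\item[(b)] $(2k+1,2k+2)\in\Sc_{k+1}$, and both $(2k,2k)$ and $(2k-1,2k+1)$ belong to $\Sc_k$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $f=\beta-2$ and $g=2-\alpha=f/(1+f)$. We have $\nu\ge k+1$, with equality if $(k+1)f<1$. Hence $\nu f<1$ is equivalent to $(k+1)f<1$. Each of (a) and (b) implies this inequality, by \eqref{eq:adm}. We may therefore assume it, and we must show that (a) and (b) both fail exactly at the points \eqref{eq:spor}.

Since $0<g<f<1/(k+1)$, the four vectors of the statement are admissible for the indicated lengths. The sign of $(2k+2,2k+2)$ is negative and that of $(2k+1,2k+2)$ is positive.

Assume that (a) and (b) fail. By Proposition~\ref{prop:S}, the vector $(2k+2,2k+2)$ is exceptional, so $\beta$ is a quadratic irrational. By Lemma~\ref{lem:sign}, $(2k+1,2k+2)$ is not exceptional. Hence $(2k,2k)$ or $(2k-1,2k+1)$ is $k$-exceptional.

Put $u=-r$ and $t=ug+sf$. Then $t$ is an integer, and $t\ne0$ because $f/g=1+f$ is irrational. Choose the generator $(r,s)$ so that $t>0$. Lemma~\ref{lem:fra} gives $\gamma=-\delta g/f$, so $c=\delta t/f$. With $N=u+s-(k+1)t$, Definition~\ref{def:exc} yields the following values.
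$$\begin{array}{c|ccc}
 &\xi&\eta&\xi+\eta\\ \hline
(2k+2,2k+2)&u(1-(k+1)g)&s(1-(k+1)f)&N\\
(2k,2k)&u(1-kg)&s(1-kf)&N+t\\
(2k-1,2k+1)&-ukg&-skf&-kt
\end{array}$$
The first row and one of the other two satisfy the same condition (E1) or (E2). This cannot be (E2), because $N=0$ leaves both $N+t$ and $-kt$ non-zero. So it is (E1). The first row gives $us>0$. As $t>0$, we get $u,s>0$ and then $N=1$. Since $N+t>1$, the third row is the exceptional one, and $kt=1$. Therefore
$$k=t=1,\qquad u+s=3,\qquad \delta/f\in\Z .$$
For $(u,s)=(2,1)$, the equation $ug+sf=1$ reads $f^2+2f-1=0$, so $f=\sqrt2-1$. For $(u,s)=(1,2)$ it reads $2f^2+2f-1=0$, so $f=(\sqrt3-1)/2$. In both cases $1/3<f<1/2$. Hence $0<\delta<1-f<2f$, and $\delta=f$. These are the points \eqref{eq:spor}.

Conversely, at these two points $B_2=5$, so $k=1$. The values of $u,s$ just found are coprime, so they give a generator of $\Lambda$, and $t=c=N=1$. The first and third rows satisfy (E1). Thus (a) and (b) both fail.
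\end{proof}

\begin{theorem}\label{thm:no}
An obstructed Beatty pair admits no invariant game.
\end{theorem}

\begin{proof}
In each case we exhibit a trap.

\smallskip\noindent\textbf{Case (O1).}
Here $3\le B_1\le\beta$, so $\ell<\beta-1$ and $\ell<\ell\alpha<\ell+1$. By Proposition~\ref{prop:S}, the position $z=(\ell+1,B_1+B_\ell)$ belongs to $\Sc_\ell$. Its first coordinate is less than $B_1$. By balance, its second coordinate is at most $B_{\ell+1}-B_1+1<B_{\ell+1}$. So the elements $p\le z$ of $\PP$ are $p_0,\ldots,p_\ell$, and $z\notin\PP$. Since $z-p_j=p_{\ell+1-j}$ for $1\le j\le\ell$, the position $z$ is a trap.

\smallskip\noindent\textbf{Case (O2).}
Suppose first that $\nu=1$. Some gap $B_{m+1}-B_m$ with $m\ge1$ equals $\lfloor\beta\rfloor$. Both coordinates of $z=p_{m+1}-p_m$ are then positive and less than $B_1$. The only $p\le z$ in $\PP$ is the origin, so $z$ is a trap.

Now let $\nu\ge2$. By Lemma~\ref{lem:nu}, $B_1=\lfloor\beta\rfloor$ and $\nu<\beta-1$, so $t<t\alpha<t+1$ for $1\le t\le\nu$. Put $y=B_\nu-1=\lfloor\nu\beta\rfloor$. For $0\le j<\nu$ we have $\{j\beta\}<1-\delta\le\{\nu\beta\}$. With $t=\nu-j$, this gives
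\begin{equation}\label{eq:t}
t\beta\notin\Z,\qquad (\nu,y)-p_j=(t,\lfloor t\beta\rfloor).
\end{equation}
For $\nu\le x<B_1$, the elements $p\le(x,y)$ of $\PP$ are $p_0,\ldots,p_{\nu-1}$, and $(x,y)\notin\PP$.

The vector $(\nu,y)$ is $\nu$-admissible with positive sign. If it is not exceptional, it belongs to $\Sc_\nu$. It is then a trap, because $(\nu,y)-p_j=p_{\nu-j}$ for $1\le j<\nu$.

If it is exceptional, then $\nu+1<B_1$ by (O2). By \eqref{eq:t}, each vector $(\nu+1,y)-p_j=(t+1,\lfloor t\beta\rfloor)$ is $t$-admissible with negative sign. By Lemma~\ref{lem:sign} it is not exceptional, so it belongs to $\Sc_t$. Hence $(\nu+1,y)$ is a trap.

\smallskip\noindent\textbf{Case (O3).}
We apply Lemma~\ref{lem:O3}. Take $z=(2k+2,2k+2)$ in case (a) and $z=(2k+1,2k+2)$ in case (b). By \eqref{eq:k}, $z\notin\PP$, and the elements $p\le z$ of $\PP$ are the origin and the points $p_j,\bar p_j$ with $1\le j\le k$. In both cases $z\in\Sc_{k+1}$.

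In case (a) we have $z-\bar p_j=p_{k+1}-p_j$ and $z-p_j=\bar p_{k+1}-\bar p_j$, so $z$ is a trap.

In case (b), the condition $(2k,2k)\in\Sc_k$ means that $k$ consecutive steps $p_{n+1}-p_n$ are equal to $(2,2)$. Hence $z-p_j=(k+1-j)\cdot(2,2)\in\Sc$. Moreover $z-\bar p_1=(2k-1,2k+1)\in\Sc_k$, and $z-\bar p_j=p_k-\bar p_{j-1}$ for $2\le j\le k$. Again $z$ is a trap.
\end{proof}

For the converse we must locate an arbitrary trap. The first two steps work in a wider setting, which we need for $B_1=1$. A pair of increasing complementary sequences, with $A_0=B_0=0$, is \emph{regular} if $B_{n+1}-B_n\ge2$ for all $n\ge0$. We keep the notation $p_n$, $\PP$, $\Sc$, $\Sc_\ell$ for such pairs. Every Beatty pair with $B_1\ge2$ is regular.

In a regular pair, $A_1=1$ and $A_{n+1}-A_n\le2$. Writing $d(x,y)=y-x$, the sequence $d(p_n)$ is therefore non-decreasing, and it is positive for $n\ge1$.

\begin{lemma}\label{lem:reg}
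Consider a regular pair.
\begin{enumerate}
\item If $x\ge1$ and $(x,x)\in\PP-\PP$, then $x$ is even and $(2t,2t)\in\Sc_t$ for $1\le t\le x/2$.
\end{enumerate}
Moreover, every trap $z=(x,y)$ with $x\le y$ has the following properties.
\begin{enumerate}\setcounter{enumi}{1}
\item There is an $i\ge1$ with $x=A_i$ and $y<B_i$, and $y$ is not a term of $B$.
\item If $p_j\le z$, $A_j\le B_1$ and $d(z-p_j)\ge0$, then $z-p_j\in\Sc$. In particular, $z\in\Sc_\ell$ for some $\ell\ge1$.
\item If $j\ge1$ and $x\ge B_j$, then either $z-\bar p_j\in\Sc$, or $z-\bar p_j=p_n-\bar p_m$ with $n\ge1$ and $1\le m<j$. In particular, $z-\bar p_1\in\Sc$ if $x\ge B_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $e\in\N^2\cap(\PP-\PP)$ with $d(e)\ge0$. We claim that
\begin{equation}\label{eq:dich}
e\in\Sc\qquad\text{or}\qquad e=p_n-\bar p_m\ \text{ with }n,m\ge1 .
\end{equation}
Indeed, $d(\bar p_n-p_m)<0$ when $n,m\ge1$. If $e=\bar p_n-\bar p_m$ with $n\ge m\ge0$, then $d(e)\le0$, so $d(e)=0$ and $e=p_n-p_m$. This proves \eqref{eq:dich}. In its second alternative, $d(e)=d(p_n)+d(p_m)>0$.

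(1) By \eqref{eq:dich}, $(x,x)$ is a sum of consecutive steps $p_{n+1}-p_n$. Each of them must have $d=0$, hence equals $(2,2)$. The step $p_1-p_0$ is not among them.

(2) Distinct elements of $\PP$ differ in both coordinates. So no $p\in\PP$ with $p\le z$ shares a coordinate with $z$. Taking $p=\bar p_n$ shows that $x\ne B_n$ for all $n\ge0$, so $x=A_i$ with $i\ge1$. Taking $p=p_i$ shows that $y<B_i$. Taking $p=p_n$ with $n<i$ shows that $y\ne B_n$. In particular $d(z)<d(p_i)$.

(3) Otherwise $z=p_j+p_n-\bar p_m$ with $n,m\ge1$. Then $A_n=A_i-A_j+B_m\ge A_i$, so $d(z)\ge d(p_n)\ge d(p_i)$, a contradiction. The last assertion follows from the case $j=0$, since $z\notin\PP$.

(4) We have $\bar p_j\le z$ and $d(z-\bar p_j)>0$, so \eqref{eq:dich} applies. If $z-\bar p_j=p_n-\bar p_m$ with $m\ge j$, then $A_n=A_i+B_m-B_j\ge A_i$. Hence $d(z)=d(p_n)+d(p_m)-d(p_j)\ge d(p_i)$, a contradiction.
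\end{proof}

The next lemma follows an argument of \cite[Section~2]{LHF}, where inequality \eqref{eq:sub} also appears.

\begin{lemma}\label{lem:super}
Consider a regular pair in which $B$ is superadditive, and a trap $z=(x,y)\in\Sc_\ell$. Then
$$x=A_{\ell+1}=A_\ell+1\qquad\text{and}\qquad y\ge B_\ell+2 .$$
If moreover $x\ge B_1$, then $(x-B_1,y-1)\in\Sc_{\ell'}$ for some $\ell'\ge1$.
\end{lemma}

\begin{proof}
Put $j=A_\ell-\ell$, so that $B_{j+1}>A_\ell$. By superadditivity, the first and last of any $j+2$ consecutive terms of $B$ differ by more than $A_\ell$. So the $A_\ell+1$ integers following $A_m$ include at most $j+1$ terms of $B$, hence at least $\ell$ terms of $A$. This means that
\begin{equation}\label{eq:sub}
A_{m+\ell}-A_m\le A_\ell+1 .
\end{equation}
Thus $x\le A_\ell+1$. Superadditivity also gives $y\ge B_\ell$, so the index $i$ of Lemma~\ref{lem:reg}(2) is at least $\ell+1$. Hence $x=A_{\ell+1}=A_\ell+1$. We have $y\ne B_\ell$ by Lemma~\ref{lem:reg}(2), and $y\ne B_\ell+1$ because $z-p_\ell\ne(1,1)$ by Lemma~\ref{lem:reg}(1).

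If $x\ge B_1$, then $(x-B_1,y-1)\in\Sc$ by Lemma~\ref{lem:reg}(4). Its first coordinate is less than $A_\ell$ and its second is greater than $B_\ell$, so it is none of the $p_n$.
\end{proof}

\begin{theorem}\label{thm:yes}
If a Beatty pair is not obstructed, then $\PP$ is the set of $P$-positions of the invariant game with moves $\N^2\setminus(\PP-\PP)$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:trap}, it suffices to show that a pair with a trap $z=(x,y)$ is obstructed. By symmetry we may assume that $x\le y$, and by Remark~\ref{rem:obs} that $\nu\ge2$. If $B_1\ge2$, Lemma~\ref{lem:reg} provides $i,\ell\ge1$ such that $x=A_i$, $y<B_i$ and $z\in\Sc_\ell$. In particular $x$ and $y$ are then differences of length $\ell$.

\smallskip\noindent\textbf{Case 1)} $\nu=\infty$ and $B_1\ge2$.
Lemma~\ref{lem:super} applies, by Lemma~\ref{lem:nu}(1). Suppose that $x\ge B_1$, so that $(x-B_1,y-1)\in\Sc_{\ell'}$. Since $B_1\ge2$, balance for $A$ forces $\ell'\le\ell-1$. Balance for $B$ then gives $y-1\le B_\ell-B_1+1$, contradicting $y\ge B_\ell+2$.

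Hence $x<B_1$. This gives $x=\ell+1$, $\ell\le B_1-2$ and $B_1\ge3$. By balance,
\begin{equation}\label{eq:y}
B_\ell+2\le y\le B_{\ell+1}-B_1+1\le B_{\ell+1}-2 .
\end{equation}
Let $1\le j\le\ell$. We have $z-p_j=(\ell+1-j,y-B_j)$ and $y-B_j\ge2(\ell-j)+2$, so $z-p_j\in\Sc$ by Lemma~\ref{lem:reg}(3). Suppose that $z-p_j\in\Sc_{\ell'}$. If $\ell'\le\ell-j$, balance gives $y-B_j\le B_\ell-B_j+1$. If $\ell'\ge\ell+1-j$, it gives $y-B_j\ge B_{\ell+1}-B_j-1$. Both contradict \eqref{eq:y}.

So $z-p_j$ is one of the $p_n$, and its first coordinate shows that $n=\ell+1-j$. Thus $y=B_j+B_{\ell+1-j}$ for $1\le j\le\ell$. As $z\in\Sc_\ell$, Proposition~\ref{prop:S} shows that (O1) holds.

\smallskip\noindent\textbf{Case 2)} $\nu=\infty$ and $B_1=1$.
We show that there is no trap. By our convention $\beta>2$, so there is a largest $k$ with $B_k=2k-1$. Then $p_j=(2j,2j-1)$ for $1\le j\le k$, and $A_{k+1}=2k+1<B_{k+1}$. Define
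$$p'_j=(A'_j,B'_j)=\begin{cases}p_j+(-1,1)=\bar p_j&\text{if }1\le j\le k,\\ p_j&\text{otherwise.}\end{cases}$$
This is a regular pair with the same set $\PP$, hence with the same traps. It satisfies $B'_{m+n}\ge B'_m+B'_n$. Indeed, for $m,n>k$ this is Lemma~\ref{lem:nu}(1), and for $m\le k$ we have $B'_{m+n}-B'_n\ge2m=B'_m$.

By Lemmas~\ref{lem:reg} and~\ref{lem:super}, applied to the new pair, $z=p'_{m+\ell}-p'_m$ with $m,\ell\ge1$, and
$$x=A'_{\ell+1},\qquad y\ge B'_\ell+2\ge B_\ell+2 .$$
If $m\le k$, then $A'_m=2m-1$ and $A'_{m+\ell}\le A'_{\ell+1}+2(m-1)$, which gives $x\le x-1$. So $m>k$, and $x$ is an $A$-difference of length $\ell$ for the original pair.

Since $x\ge2=B'_1$, Lemma~\ref{lem:super} also provides $n,\ell'\ge1$ such that
$$(x-2,y-1)=p'_{n+\ell'}-p'_n=p_{n+\ell'}-p_n+\varepsilon\,(1,-1),\qquad\varepsilon\in\{0,1\}.$$
Then $A_{n+\ell'}-A_n\le x-2$, so $\ell'\le\ell-1$ by balance. Consequently $y-1\le B_{n+\ell'}-B_n\le B_\ell-B_1+1=B_\ell$, a contradiction.

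\smallskip\noindent\textbf{Case 3)} $2\le\nu<\infty$.
Now $0<\delta<1$ and $B_1=\lfloor\beta\rfloor\ge2$. Recall that $B$-differences may then start at index $0$. Thus $|y-B_\ell|\le1$ by balance, and $y=B_\ell\pm1$ by Lemma~\ref{lem:reg}(2). Balance also gives $x\le A_{\ell+1}-A_1+1=A_{\ell+1}$. Together with $y<B_i$, this leaves two possibilities:
\begin{equation}\label{eq:two}
z=(A_{\ell+1},B_\ell\pm1)\qquad\text{or}\qquad z=(A_\ell,B_\ell-1).
\end{equation}
Whenever $y=B_\ell-1$, inequality \eqref{eq:adm} gives $B_\ell>\ell\beta$, so that $\nu\le\ell$.

\smallskip\noindent\textbf{Case 3.1)} $B_1\ge3$, so that $\beta>3$.
Suppose that $x\ge B_1$. By Lemma~\ref{lem:reg}(4), $(x-B_1,y-1)=p_{m+\ell'}-p_m$ with $m,\ell'\ge0$. Applying \eqref{eq:adm} to $y$ and $y-1$ gives $|\ell-\ell'|\beta<3$, so $\ell'=\ell$. If $m\ge1$, this contradicts balance for $A$. If $m=0$, then $x=A_\ell+B_1>A_{\ell+1}$, contradicting \eqref{eq:two}.

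Hence $x<B_1$ and $x=i$. If $y=B_\ell+1$, then $z-p_\ell=(1,1)$, which Lemma~\ref{lem:reg}(1) excludes. So $y=B_\ell-1$ and $\nu\le\ell\le x\le B_1-1$. If $\nu=B_1-1$, then $z=(\nu,B_\nu-1)\in\Sc_\nu$, and this vector is not exceptional by Proposition~\ref{prop:S}. Thus (O2) holds.

\smallskip\noindent\textbf{Case 3.2)} $B_1=2$.
Let $k$ be as in \eqref{eq:k}. We prove that (a) or (b) of Lemma~\ref{lem:O3} holds, which gives (O3).

\smallskip\noindent\textbf{3.2.a)} Suppose that $x=y$. By Lemma~\ref{lem:reg}(1), $x$ is an even term of $A$, so $x\ge2k+2$. The same lemma then gives (a).

In the remaining subcases we assume that $x<y$, so that $z-p_1\in\Sc$ by Lemma~\ref{lem:reg}(3).

\smallskip\noindent\textbf{3.2.b)} Suppose that $x=A_{\ell+1}$, and write $(x-1,y-2)=p_{m+\ell'}-p_m$ with $m,\ell'\ge0$. Balance for $B$ forces $\ell'\le\ell-1$. If $m=0$, then $x-1\le A_{\ell-1}\le x-2$. If $m\ge1$, balance gives $x-1\le A_{\ell+1}-A_2+1=x-2$, because $A_2=3$. Both are absurd.

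By \eqref{eq:two}, we are left with $z=p_\ell-(0,1)$, where $\ell\ge\nu\ge k+1$.

\smallskip\noindent\textbf{3.2.c)} Suppose that $\ell=k+1$. Then $z=(2k+1,2k+2)\in\Sc_{k+1}$, and $z-p_1=(2k,2k)\in\Sc_k$ by Lemma~\ref{lem:reg}(1). By Lemma~\ref{lem:reg}(4), $z-\bar p_1=(2k-1,2k+1)\in\Sc$. This is none of the $p_n$, so it belongs to some $\Sc_{\ell'}$. The gaps of $A$ are at most $2$ and those of $B$ are at least $2$, so $2k-1\le2\ell'\le2k+1$. Hence $\ell'=k$ and (b) holds.

\smallskip\noindent\textbf{3.2.d)} Suppose that $\ell=k+2$. By Lemma~\ref{lem:reg}(4),
$$z-\bar p_1=(2k,B_{k+2}-2)=p_{m+\ell'}-p_m .$$
Here $m\ge1$, because $2k$ is not a term of $A$. Since $B_{k+2}-2\ge2k+3>B_k+1$, balance forces $\ell'\ge k+1$. By \eqref{eq:adm} and Lemma~\ref{lem:nu}(2), we get the contradiction
$$2k>(k+1)\alpha-1>A_{k+1}-1=2k .$$

\smallskip\noindent\textbf{3.2.e)} Suppose that $\ell\ge k+3$. Then $x>B_{k+1}$, and we apply Lemma~\ref{lem:reg}(4) with $j=k+1$. If $z-\bar p_{k+1}=p_n-\bar p_m$ with $1\le m\le k$, then
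$$p_\ell-p_n=(0,1)+\bar p_{k+1}-\bar p_m=(2k+3-2m,\ 2k+3-2m),$$
contradicting Lemma~\ref{lem:reg}(1). Hence there are $m,\ell'\ge0$ such that
$$z-\bar p_{k+1}=(A_\ell-2k-3,\ y-2k-1)=p_{m+\ell'}-p_m .$$
Applying \eqref{eq:adm} to $y$ and $y-2k-1$ gives $(\ell-\ell')\beta<2k+3$, so $\ell'\ge\ell-k-1$. If $m=0$, then $A_\ell-2k-3=A_{\ell'}\ge A_\ell-2(k+1)$, which is false. If $m\ge1$, then
$$A_\ell-2k-3>\ell'\alpha-1\ge\ell\alpha-2(k+1)-1 .$$
So $A_\ell>\ell\alpha$, contradicting Lemma~\ref{lem:nu}(2).
\end{proof}

\begin{corollary}\label{cor:main}
A Beatty pair, with rational or irrational moduli and with any value of $B_1$, admits an invariant game if and only if it is not obstructed.
\end{corollary}

\section{Describing the obstructed pairs}\label{sec:4}

We now read Corollary~\ref{cor:main} as a condition on $\delta$ for a fixed modulus. For $\beta>2$, put
$$L(\beta)=\begin{cases}\lceil1/(\beta-2)\rceil-1&\text{if }2<\beta<3,\\ \lfloor\beta\rfloor-1&\text{if }\beta\ge3 .\end{cases}$$

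\subsection{Pairs with $B_1\le2$}

\begin{corollary}\label{cor:two}
A Beatty pair with $B_1\le2$ admits no invariant game if and only if $2<\beta<5/2$, $\delta\ge1-L(\beta)(\beta-2)$, and $(\beta,\delta)$ is not one of the points \eqref{eq:spor}. In particular, every pair with $B_1=1$ admits an invariant game.
\end{corollary}

\begin{proof}
By Remark~\ref{rem:obs}, we have $\nu\ge2$ and only (O3) can hold. This condition forces $2<\beta<5/2$. For such a $\beta$, the inequality $\nu(\beta-2)<1$ means that $\nu\le L(\beta)$. Since $\{n\beta\}=n(\beta-2)$ for $n\le L(\beta)$, this is equivalent to $\delta\ge1-L(\beta)(\beta-2)$. The last inequality implies $\delta>0$, hence $B_1=2$.
\end{proof}

\begin{example}
The points \eqref{eq:spor} do correspond to Beatty pairs, namely
$$A_n=\lfloor(n+1)\alpha\rfloor-2,\qquad B_n=\lfloor(n+1)\beta\rfloor-2 .$$
They arise from the homogeneous pairs by deleting the first terms $1$ and $2$ and subtracting $2$ from the others. They begin as follows.
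$$\begin{array}{c|c|cccccccc}
\beta&n&1&2&3&4&5&6&7&8\\ \hline
1+\sqrt2&A_n&1&3&4&6&8&9&11&13\\
&B_n&2&5&7&10&12&14&17&19\\ \hline
(3+\sqrt3)/2&A_n&1&3&4&6&8&10&11&13\\
&B_n&2&5&7&9&12&14&16&19
\end{array}$$
Each of them admits an invariant game, while no other Beatty pair with sufficiently close parameters does.
\end{example}

\subsection{Non-quadratic moduli}

\begin{corollary}\label{cor:gen}
Consider a Beatty pair such that $\beta>2$ is not a quadratic irrational.
\begin{enumerate}
\item If $\delta\ge0$, the pair admits an invariant game if and only if
$$\delta<1-\max_{1\le n\le L(\beta)}\{n\beta\}.$$
\item If $\delta<0$, the pair admits an invariant game when $B_1\le2$ or $|2B_1-\beta|\ge2$. It admits none when $B_1\ge3$ and $|2B_1-\beta|<1$.
\end{enumerate}
The first assertion of \textup{(2)} also holds for quadratic $\beta$.
\end{corollary}

\begin{proof}
(1) The inequality says that $\nu>L(\beta)$. Condition (O1) cannot hold, because $B_1\ge3$ gives $B_1+B_\ell\ge3+\lfloor\ell\beta\rfloor$. If $\nu=1$, the pair is obstructed and $\nu\le L(\beta)$. If $\nu\ge2$, then $B_1=\lfloor\beta\rfloor$, and $\nu\le L(\beta)$ is equivalent to (O2) when $\beta\ge3$ and to (O3) when $\beta<3$.

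(2) Here $\nu=\infty$, so only (O1) can hold. By \eqref{eq:adm}, the numbers $B_1+B_\ell-\ell\beta$ and $2B_1-\beta$ differ by less than $1$, and they are equal for $\ell=1$. Both assertions follow, and only the second uses the absence of exceptional vectors.
\end{proof}

In the remaining range $1\le|2B_1-\beta|<2$, the answer is given by (O1) with $\ell\ge2$, and both outcomes occur.

\begin{example}
Let $\beta=37/4$. For $\delta<0$, only $B_1\in\{4,5\}$ needs attention. The value $B_1=5$, that is $-17/4\le\delta<-13/4$, is obstructed. For $B_1=4$, condition (O1) fails for $\ell=1$, and it holds for $\ell=2$ exactly when $B_2=14$, that is when $\delta\ge-9/2$. A Beatty pair with this modulus therefore admits no invariant game if and only if $-9/2\le\delta<-13/4$ or $\delta\ge1/4$.
\end{example}

\subsection{Quadratic moduli}
For $B_1\ge3$, exceptional vectors can change the answer on a whole interval of values of $\delta$.

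\begin{example}
Let $\alpha=\sqrt2$ and $\beta=2+\sqrt2$, so that $(r,s)=(-1,1)$ and $c=\sqrt2\,\delta$. We have $\nu=2=B_1-1$ exactly when $3-2\sqrt2\le\delta<2-\sqrt2$. On this interval the vector $(\nu,B_\nu-1)=(2,6)$ has $\eta=-\xi=3-2\sqrt2<\|c\|$, so it satisfies (E2). Hence a pair with $\delta\ge0$ admits an invariant game if and only if $\delta<2-\sqrt2$. The formula of Corollary~\ref{cor:gen}(1) would have given the smaller threshold $3-2\sqrt2$.
\end{example}

\section{The $\star$-operator does not always recover the $P$-positions}\label{sec:5}

For an invariant game $G$, let $G^\star$ be the invariant game whose moves are the non-zero $P$-positions of $G$. The games of \cite{LHF} are built with this operator. Problem~3 of that paper asks for increasing complementary sequences with $A_1=1$ whose set $\PP$ is the set of $P$-positions of an invariant game $G$ but not of $G^{\star\star}$. Beatty pairs provide many examples.

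\begin{proposition}
Every Beatty pair with $B_1\ge3$ and $\beta\ge2B_1+2$ admits an invariant game $G$, and $\PP$ is not the set of $P$-positions of $G^{\star\star}$.
\end{proposition}

\begin{proof}
We have $\delta<0$, so $G$ exists by Corollary~\ref{cor:gen}. For $m=B_1-1$, the step $z=p_{m+1}-p_m$ has the form $(2,y)$ with $2B_1<y\le\lceil\beta\rceil<B_2$. The moves of $G^\star$ are the non-zero elements of $\PP$, so play from $z$ in $G^\star$ is forced:
$$(2,y)\to(1,y-B_1)\to(0,y-2B_1),$$
and the last position is terminal. Thus $z$ is a $P$-position of $G^\star$, hence a move of $G^{\star\star}$. This move joins the two elements $p_{m+1}$ and $p_m$ of $\PP$.
\end{proof}

\begin{remark}
A simple instance is $A_n=\lfloor(8n+4)/7\rfloor$ and $B_n=8n-5$. The pair with $\beta=8+(1+\sqrt5)/2$ and $B_1=3$, which was shown to admit an invariant game in Section~5.2 of the preprint version of \cite{CDR}, also satisfies the hypothesis.
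\end{remark}

\end{document}
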